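\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}
\title{Complete open Riemannian manifolds without complete geodesics of finite Morse index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we show that $P\times\R$ carries a complete Riemannian metric
for which every complete geodesic has infinite Morse index if and only if $P$
is noncompact. In particular, the geodesic lines of index at most one which
A. Carlotto and C. De Lellis found on asymptotically conical surfaces have no
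counterpart on a general complete plane, even if embeddedness is dropped and
any finite index is allowed. On $\R^n$, $n\geq4$, we give such a metric which
is real analytic and has $3$-positive curvature operator, hence positive Ricci
curvature. We also determine all the open surfaces and all the tame open
$3$-manifolds which carry such metrics.
\end{abstract}

\section{Introduction}

Producing geodesics by variational methods is one of the oldest themes of
global Riemannian geometry. On a complete open manifold, minimization gives a
ray from each point. It gives a line, i.e., a minimizing geodesic defined on
all of $\R$, when the manifold has at least two ends. With only one end there
may be no line, and one has to look for geodesics of higher Morse index.
D. Gromoll and W. Meyer \cite{GM} showed that on an open $n$-manifold every
complete geodesic has index at least $1$ if the Ricci curvature is positive,
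and at least $n-1$ if the sectional curvature is positive.

A min-max construction over families of fixed dimension bounds the index of
the geodesics it produces. So the scope of the method on open manifolds
depends on the following problem.

\begin{problem}\label{problem}
Does every complete open Riemannian manifold, or at least every complete
plane, contain a geodesic $\gamma:\R\to M$ of finite Morse index? If not,
which manifolds carry a complete metric without such a geodesic?
\end{problem}

The existence of complete geodesics with good global behavior has been studied
mostly on surfaces. V. Bangert \cite{Ba} proved that every complete plane
contains an escaping geodesic, i.e., a proper geodesic $\R\to M$. His theorem
makes no assertion about the index. A. Carlotto and C. De Lellis \cite{CD} used
min-max methods to construct uncountably many properly embedded geodesic lines
of index at most one on each asymptotically conical surface of nonnegative
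curvature. Problem \ref{problem} asks whether any index bound survives when
their hypotheses are removed. We do not know of an earlier formulation in
exactly these words, nor of an earlier answer in any dimension.

For simplicity, we say that a complete metric has {\it infinite index} if each
of its nonconstant geodesics $\R\to M$ has infinite Morse index. An open
manifold is {\it tame} if it is the interior of a compact manifold with
boundary. Our results are Theorems \ref{thm-product}, \ref{thm-ricci} and
\ref{thm-low}, which we collect as follows.

\begin{theorem}\label{main}
\begin{description}
\item{\rm (1)} Let $P$ be a connected manifold. Then $P\times\R$ admits a
complete metric of infinite index if and only if $P$ is noncompact. In
particular, $\R^n$ admits one for each $n\geq2$.
\item{\rm (2)} For each $n\geq4$, $\R^n$ admits a complete real analytic metric
of infinite index whose curvature operator is $3$-positive. In particular,
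this metric has positive Ricci curvature.
\item{\rm (3)} An open surface admits a complete metric of infinite index if
and only if it is the plane. A tame open $3$-manifold admits one if and only
if it is the interior of a possibly nonorientable handlebody.
\end{description}
\end{theorem}

Thus the first question in Problem \ref{problem} has a negative answer in
every dimension $n\geq 2$. In these examples, any sequence of geodesic segments
of bounded index whose end points tend to infinity must leave each compact set
(Corollary \ref{cor-minmax}). Notice also that (1) applies to $N\times\R^2$ for
every connected manifold $N$. So the index bound of Gromoll and Meyer, even
with $n-1$ replaced by $\infty$, puts no restriction on the homotopy type.

The metric in (2) is a perturbation of a doubly warped product of the type
introduced by P. Nabonnand \cite{Na}. The geometry of such products at infinity
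was exploited by J. Pan and G. Wei \cite{PW} to obtain non-proper Busemann
functions. The unperturbed metrics do not have infinite index, because the
radial geodesics orthogonal to the $\R$-factor have finite index. The new point
is to replace the Clairaut integral of that factor by a monotone quantity,
which removes all such geodesics at once. For (1) we combine this with a slow
expansion of the factor $P$, which acts on geodesics as friction. The covering
space argument in (3) is related to C. Sormani's loops to infinity property
\cite{So}.

We do not answer the second question in Problem \ref{problem} completely: it
remains open for general manifolds of dimension at least four and for
$3$-manifolds which are not tame.

In Section 2, we recall the facts about the Morse index that we need. In
Section 3, we describe the mechanism common to our constructions. In Sections
4 and 5, we prove (1) and (2) of Theorem \ref{main} respectively. In Section 6,
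we prove (3) and add some consequences and remarks.

\section{Preliminaries}

Manifolds are smooth, connected, of positive dimension, and without boundary
unless otherwise stated. Geodesics have unit speed. See \cite{CE} for the
standard facts in this section.

\subsection{The Morse index}

The {\it index} of a geodesic segment $\gamma|_{[a,b]}$ is the maximal
dimension of a space of piecewise smooth normal fields, vanishing at $a$ and
$b$, on which the index form
$$I(X,X)=\int_a^b\big(|X'|^2-\langle R(X,\dot\gamma)\dot\gamma,X\rangle\big)\,dt$$
is negative definite. For a {\it complete geodesic} $\gamma:\R\to M$, we define
$\ind\gamma$ as the supremum of the indices of its segments. It does not
change when $\gamma$ is reversed, when the metric is rescaled, or when
$\gamma$ is lifted to a covering space. We call a segment {\it unstable} if its
index is positive. We will use the following facts.
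\begin{description}
\item{\rm (a)} A segment is unstable if a nontrivial normal Jacobi field
vanishes at two of its interior points. It is also unstable if its length
exceeds $\pi/\sqrt\kappa$ and it carries a parallel unit normal field $e$ with
$K(e\wedge\dot\gamma)\equiv\kappa>0$.
\item{\rm (b)} A complete geodesic containing infinitely many disjoint unstable
segments has infinite index.
\item{\rm (c)} The index of a segment is lower semicontinuous with respect to
its initial vector and to smooth convergence of the metric on compact sets.
\item{\rm (d)} If $\gamma$ lies in a totally geodesic submanifold, then its
index in the submanifold is at most its index in $M$.
\item{\rm (e)} The component of a Killing field normal to a geodesic is a
Jacobi field along it.
\end{description}

\subsection{A topological obstruction}

\begin{lemma}\label{lem-ends}
If $M$ admits a complete metric of infinite index, then no covering space of
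$M$ has more than one end.
\end{lemma}

\begin{proof}
A covering space with two or more ends contains a line for the lifted metric.
This line projects to a complete geodesic of index zero.
\end{proof}

\subsection{Subharmonic exhaustion functions}

We need the following theorem of R. Greene and H. Wu \cite{GW}. In dimension
one it is obvious.

\begin{proposition}\label{prop-GW}
Every connected noncompact Riemannian manifold has a smooth proper function
$V\geq0$ with $\Delta V>0$.
\end{proposition}

\section{The general theme for the construction}

\subsection{The monotone momentum}

Let $P$ be a noncompact manifold. All our metrics on $P\times\R$ have the form
\begin{equation}\label{ansatz}
g=g_u+h(x)^2\,du^2,\qquad (x,u)\in P\times\R,
\end{equation}
where the following conditions hold:
\begin{description}
\item{\rm (i)} $h:P\to(0,1]$ is smooth and tends to $0$ at infinity;
\item{\rm (ii)} $g_u$ is a smooth family of metrics on $P$, bounded below by a
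fixed complete metric, and $\partial_ug_u\geq0$.
\end{description}
Such a metric is complete. Indeed, along a curve of finite length, $x$ stays in
a compact set by (ii). On that set $h$ has a positive lower bound, so $u$ is
bounded too.

For a geodesic $\gamma(t)=(x(t),u(t))$, define its {\it momentum} by
$p=h(x)^2\dot u$. The Euler--Lagrange equation for $u$ and the unit speed
condition are
\begin{equation}\label{momentum}
\dot p=\tfrac12(\partial_ug_u)(\dot x,\dot x)\geq0,\qquad
g_u(\dot x,\dot x)=1-\frac{p^2}{h(x)^2}.
\end{equation}

\begin{lemma}\label{lem-trap}
Let $\gamma$ be a complete geodesic of {\rm(\ref{ansatz})} whose momentum is not
identically zero. After reversing $\gamma$ if necessary and shifting its
parameter, we have $p_0:=p(0)>0$, and for all $t\geq0$,
$$p_0\leq p(t)\leq h(x(t))\leq1,\qquad p_0\leq\dot u(t)\leq 1/p_0.$$
In particular, $x(t)$ stays in the compact set $\{h\geq p_0\}$ for $t\geq 0$,
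$u(t)\to+\infty$, and $p(t)$ converges to some $p_\infty\in(0,1]$.
\end{lemma}

\begin{proof}
Reversal changes the sign of $p$, so we may assume $p(0)>0$. By
(\ref{momentum}), $p$ is nondecreasing and $p\leq h$. Hence $\dot u=p/h^2$
satisfies $p_0\leq p\leq \dot u\leq1/h\leq1/p_0$.
\end{proof}

The sign of the momentum does not matter in this lemma. One half of the
geodesic always runs to $u=+\infty$ inside a compact part of $P$, so only the
behavior of $g_u$ as $u\to+\infty$ has to be controlled.

\subsection{The key lemma}

\begin{lemma}\label{lem-limit}
Let $\gamma$ be a complete geodesic of a complete manifold $(M,g)$. Suppose
that there are times $t_j\to+\infty$, numbers $c_j>0$ and diffeomorphisms
$\Phi_j$ of $M$ with the following properties:
\begin{description}
\item{\rm (1)} the metrics $c_j^{-2}\Phi_j^*g$ converge smoothly on compact
sets to a complete metric $g_\infty$;
\item{\rm (2)} the initial vectors of the geodesics
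$\gamma_j(s)=\Phi_j^{-1}\gamma(t_j+c_js)$ converge to that of a geodesic
$\gamma_\infty$ of $g_\infty$;
\item{\rm (3)} $\gamma_\infty|_{[0,\ell]}$ is unstable for some $\ell>0$.
\end{description}
Then $\ind\gamma=\infty$.
\end{lemma}

\begin{proof}
By (c), the segment $\gamma_j|_{[0,\ell]}$ is unstable for all large $j$, and
so is $\gamma|_{[t_j,t_j+c_j\ell]}$. Since $t_j\to+\infty$, these parameter
intervals are pairwise disjoint along a subsequence. Now apply (b).
\end{proof}

\section{The products $P\times\R$}

In this section, $P$ is an arbitrary noncompact manifold. It may have closed
geodesics without conjugate points for every complete metric. We prevent
geodesics of $P\times\R$ from following them by letting $P$ expand.

\subsection{The metric}

Fix a complete metric $g_P$ on $P$ and a function $V$ as in Proposition
\ref{prop-GW}, and put $h=e^{-V}$. Choose a smooth function $\rho$ on $\R$ with
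$$\rho>1,\qquad \rho'>0,\qquad \rho(u)=\sqrt u\ \mbox{ for }u\geq4,$$
and define
\begin{equation}\label{metric-A}
g=\rho(u)^2g_P+h(x)^2\,du^2.
\end{equation}
This is a metric of the form (\ref{ansatz}). Along a geodesic, write
$E=\rho(u)^2g_P(\dot x,\dot x)$. Then (\ref{momentum}) becomes
\begin{equation}\label{momentum-A}
\dot p=\frac{\rho'(u)}{\rho(u)}\,E,\qquad E=1-\frac{p^2}{h^2}.
\end{equation}
The momentum cannot vanish identically, since $p\equiv0$ would give $E\equiv1$
and then $\dot p>0$. So Lemma \ref{lem-trap} applies to every complete geodesic
$\gamma$. We normalize $\gamma$ as in that lemma. After a further shift of the
parameter, we may also assume $u(0)\geq4$.

\subsection{The decay of the energy in $P$}

Define times $T_m$ by $T_0=0$ and
$$T_{m+1}=T_m+b_m,\qquad\mbox{where } b_m=\sqrt{u(T_m)}\geq2.$$
Let $e_m$ be the average of $E$ over $[T_m,T_{m+1}]$.

\begin{lemma}\label{lem-decay}
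We have $\liminf_{m\to\infty}e_m=0$.
\end{lemma}

\begin{proof}
For $t\geq0$, (\ref{momentum-A}) reads $\dot p=E/(2u)$. Since $0<p\leq1$,
\begin{equation}\label{integral}
\int_0^\infty\frac{E}{u}\,dt\leq2.
\end{equation}
As $\dot u\leq1/p_0$, on $[T_m,T_{m+1}]$ we have
$$u\leq b_m^2+\frac{b_m}{p_0}\leq\Big(b_m+\frac1{2p_0}\Big)^2.$$
This has two consequences, with a constant $C$ independent of $m$. First,
$u\leq Cb_m^2$ on that interval. Second, $b_{m+1}\leq b_m+1/(2p_0)$, so that
$b_m\leq C(m+1)$. Therefore
$$\int_{T_m}^{T_{m+1}}\frac Eu\,dt\geq\frac{b_me_m}{Cb_m^2}
\geq\frac{e_m}{C^2(m+1)}.$$
By (\ref{integral}), the series $\sum e_m/(m+1)$ converges. The lemma follows
from the divergence of the harmonic series.
\end{proof}

\subsection{The limit geodesic}

Choose $m_j\to\infty$ with $e_{m_j}\to0$. Put
$$t_j=T_{m_j},\qquad c_j=b_{m_j},\qquad \Phi_j(x,v)=(x,\,c_j^2+c_jv).$$
Then $t_j\to\infty$ and $c_j\to\infty$. On any given compact set and for large
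$j$,
$$c_j^{-2}\Phi_j^*g=\Big(1+\frac v{c_j}\Big)g_P+h^2dv^2.$$
So these metrics converge to the complete warped product
$g_\infty=g_P+h^2dv^2$.

The geodesics $\gamma_j(s)=\Phi_j^{-1}\gamma(t_j+c_js)=(x_j(s),v_j(s))$ start in
the compact set $\{h\geq p_0\}\times\{0\}$. Passing to a subsequence, their
initial vectors converge. Then $\gamma_j$ converges smoothly on compact
intervals to a unit speed geodesic $\gamma_\infty=(x_\infty,v_\infty)$ of
$g_\infty$.

\begin{lemma}\label{lem-vertical}
The curve $x_\infty$ is constant, and its value is a critical point of $V$.
Moreover, $\gamma_\infty|_{[0,\ell]}$ is unstable for large $\ell$.
\end{lemma}

\begin{proof}
By the definition of $E$,
$$\int_0^1\Big(1+\frac{v_j}{c_j}\Big)g_P(x_j',x_j')\,ds=e_{m_j}\to0.$$
So $x_\infty$ is equal to a constant $x_*$ on $[0,1]$, and $v_\infty'\neq0$
there. The geodesic equation
$\nabla_sx_\infty'=(v_\infty')^2\,h\nabla h$ of $g_\infty$ then gives
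$\nabla h(x_*)=0$. It follows that the line $\{x_*\}\times\R$ is a geodesic,
and it coincides with $\gamma_\infty$.

Since $\Delta V>0$, there is a unit vector $e\in T_{x_*}P$ with
$\kappa:=\Hess V(e,e)>0$. As $dh$ vanishes at $x_*$, the vector $e$ defines a
parallel normal field along $\gamma_\infty$, and
$$K(e\wedge\gamma_\infty')=-\frac{\Hess h(e,e)}{h(x_*)}=\kappa.$$
By (a), $\gamma_\infty|_{[0,\ell]}$ is unstable when $\ell>\pi/\sqrt\kappa$.
\end{proof}

\subsection{Summary}

By Lemmas \ref{lem-vertical} and \ref{lem-limit}, every complete geodesic of
(\ref{metric-A}) has infinite index. On the other hand, if $P$ is compact, then
$P\times\R$ has two ends and Lemma \ref{lem-ends} applies. We have proved the
following theorem.

\begin{theorem}\label{thm-product}
The manifold $P\times\R$ admits a complete metric of infinite index if and only
if $P$ is noncompact.
\end{theorem}

For example, $\rho(u)^2dx^2+e^{-2x^2}du^2$ is a complete metric of infinite
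index on the plane.

\section{The case of positive Ricci curvature}

Recall that a curvature operator is {\it $3$-positive} if the sum of its three
smallest eigenvalues is positive. Then the sectional curvatures of any three
planes represented by orthonormal bivectors have positive sum. In dimension
$n\geq4$, this implies positive Ricci curvature.

\subsection{The metric}

Let $k=n-2\geq2$, and write $\R^n=\R^{k+1}\times\R$ with coordinates $(x,u)$.
Put $r=|x|$ and
$$f(r)=r(1+r^2)^{-1/8},\qquad h(r)=(1+r^2)^{-1/16}.$$
For $0\leq\varepsilon\leq1$, define
\begin{equation}\label{metric-B}
g^\varepsilon=\big(1+\varepsilon r^2e^{-r^2}\tanh u\big)\,dr^2
+f(r)^2ds_k^2+h(r)^2du^2,
\end{equation}
where $ds_k^2$ is the metric of the unit sphere $S^k$. With
$\omega=r\,dr=\sum x_i\,dx_i$, we have
$$g^\varepsilon=(1+r^2)^{-1/4}|dx|^2
+\Big(\frac{1-(1+r^2)^{-1/4}}{r^2}+\varepsilon e^{-r^2}\tanh u\Big)\omega^2
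+h^2du^2.$$
So $g^\varepsilon$ is real analytic on $\R^n$. The coefficient of $dr^2$ in
(\ref{metric-B}) exceeds $1/2$ and is nondecreasing in $u$. Hence
$g^\varepsilon$ has the form (\ref{ansatz}), and it is complete.

\subsection{The curvature}

\begin{lemma}\label{lem-curv}
For all sufficiently small $\varepsilon\geq0$, the curvature operator of
$g^\varepsilon$ is $3$-positive.
\end{lemma}

\begin{proof}
First let $\varepsilon=0$ and $r>0$. The curvature operator of a doubly warped
product is diagonal with respect to the bivectors of an adapted orthonormal
frame. Writing $s=r^2$, we have $f'=(1+s)^{-9/8}(1+\frac34s)$, and the
eigenvalues are
\begin{align*}
K_0&=-\frac{h''}h=\frac{8-9s}{64(1+s)^2},&
K_1&=-\frac{f'h'}{fh}=\frac{8+6s}{64(1+s)^2},\\
K_2&=-\frac{f''}f=\frac{48+12s}{64(1+s)^2},&
K_3&=\frac{1-f'^2}{f^2},
\end{align*}
with multiplicities $1$, $k$, $k$ and $k(k-1)/2$ respectively. Since
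$0<f'\leq(1+s)^{-1/8}$,
$$K_3\geq\frac{(1+s)^{1/4}-1}s\geq\frac1{4(1+s)}\geq K_1.$$
Also $K_0\leq K_1\leq K_2$. So the sum of the three smallest eigenvalues is
\begin{equation}\label{three}
K_0+2K_1=\frac{24+3s}{64(1+s)^2}\geq\frac{3}{64(1+r^2)}.
\end{equation}
By continuity, this bound also holds at $r=0$.

Now $g^\varepsilon-g^0=\varepsilon e^{-r^2}(\tanh u)\,\omega^2$. In the
coordinates $(x,u)$, the coefficients of $g^0$ and of its inverse do not depend
on $u$. They and their derivatives grow at most polynomially in $r$, while
$\tanh u$ and its derivatives are bounded. Hence, for small $\varepsilon$, the
ordered eigenvalues of the curvature operators of $g^\varepsilon$ and $g^0$
differ by at most $C\varepsilon(1+r)^me^{-r^2}$, where $C$ and $m$ are
independent of $x$, $u$ and $\varepsilon$. Together with (\ref{three}), this
proves the lemma.
\end{proof}

\subsection{The geodesics}

Fix $\varepsilon\in(0,1]$, and let $\gamma=(x,u)$ be a complete geodesic of
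$g^\varepsilon$. The group $\mathrm O(k+1)$ acts isometrically, and fixed point
sets of groups of isometries are totally geodesic. So we may assume that $x(t)$
lies in the $(x_1,x_2)$-plane, with polar coordinates $(r,\theta)$. The angular
momentum $L=f^2\dot\theta$ is constant, and (\ref{momentum}) gives
$$\dot p=\frac{\varepsilon e^{-r^2}}{2\cosh^2u}\,\omega(\dot x)^2.$$

We claim that $p\not\equiv0$. Otherwise $u$ is constant and
$\omega(\dot x)\equiv0$, so $\gamma$ runs along a circle on which $r$ is a
positive constant. The Euler--Lagrange equation for $r$ then reduces to
$ff'\dot\theta^2=0$. This is impossible, because $f'>0$.

Thus we can normalize $\gamma$ as in Lemma \ref{lem-trap}. In particular, $r$
is bounded for $t\geq0$. There are two cases.

\medskip
{\bf Case 1.}\quad $L\neq0$.

Then $r$ never vanishes, and $|\dot\theta|=|L|/f^2$ has a positive lower bound
for $t\geq0$. Since $k+1\geq3$, we have the Killing field
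$x_1\partial_{x_3}-x_3\partial_{x_1}$. Along $\gamma$ it is the normal Jacobi
field $r\cos\theta\,\partial_{x_3}$. This field is nontrivial and vanishes at a
sequence of times tending to $+\infty$. By (a) and (b), $\ind\gamma=\infty$.

\medskip
{\bf Case 2.}\quad $L=0$.

Then $x$ and $\dot x$ are linearly dependent, so we may assume that $x(t)$ lies
on the $x_1$-axis. Write $y=x_1$. The geodesic $\gamma$ lies in the totally
geodesic $(y,u)$-plane, and by (d) it is enough to compute its index there.

Take any $t_j\to+\infty$, and let $c_j=1$ and $\Phi_j(y,v)=(y,v+u(t_j))$. As
$u(t_j)\to+\infty$, the pulled back metrics converge to
$$g_\infty=\lambda(y)^2dy^2+h(y)^2dv^2,\qquad
\lambda^2=1+\varepsilon y^2e^{-y^2}.$$
Since $y(t_j)$ is bounded, a subsequence of the geodesics $\gamma_j$ converges
to a geodesic $\gamma_\infty$ of $g_\infty$. Its momentum is the constant
$p_\infty\in(0,1]$, so along it
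\begin{equation}\label{oscillator}
\lambda(y)^2y'^2=1-\frac{p_\infty^2}{h(y)^2}.
\end{equation}

{\bf Subcase 1.}\quad $p_\infty=1$.

Then $y\equiv0$. The Gauss curvature of $g_\infty$ along this line is
$-h''(0)=1/8$. By (a), long segments of $\gamma_\infty$ are unstable.

\medskip
{\bf Subcase 2.}\quad $p_\infty<1$.

The right side of (\ref{oscillator}) is positive on an interval $(-y_0,y_0)$,
negative outside its closure, and has simple zeros at $\pm y_0$. The lines
$y=\pm y_0$ are not geodesics, since $h'(\pm y_0)\neq0$. So $y$ oscillates
periodically between $-y_0$ and $y_0$. The normal component of the Killing
field $\partial_v$ vanishes exactly when $y'=0$. By (e) and (a), long segments
of $\gamma_\infty$ are again unstable.

\medskip
In both subcases, Lemma \ref{lem-limit} gives $\ind\gamma=\infty$.

\subsection{Summary}

Combining the two cases with Lemma \ref{lem-curv}, we get the following theorem.

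\begin{theorem}\label{thm-ricci}
For $n\geq4$ and all sufficiently small $\varepsilon>0$, the metric
{\rm(\ref{metric-B})} on $\R^n$ is complete, real analytic and of infinite
index, and its curvature operator is $3$-positive.
\end{theorem}

\section{Low dimensions and further remarks}

\subsection{Surfaces and $3$-manifolds}

In low dimensions, the obstruction in Lemma \ref{lem-ends} and the construction
in Theorem \ref{thm-product} complement each other. The topological facts used
below are standard; see \cite{He}, and \cite{MT} for the Poincar\'e conjecture.

\begin{theorem}\label{thm-low}
Let $M$ be an open surface or a tame open $3$-manifold. Then the following are
equivalent:
\begin{description}
\item{\rm (1)} $M$ admits a complete metric of infinite index;
\item{\rm (2)} no covering space of $M$ has more than one end;
\item{\rm (3)} $M$ is the plane, or the interior of a possibly nonorientable
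$3$-dimensional handlebody.
\end{description}
\end{theorem}

\begin{proof}
Lemma \ref{lem-ends} shows that (1) implies (2). A handlebody is the product of
an interval and a compact surface with nonempty boundary. So each manifold in
(3) has the form $P\times\R$ with $P$ noncompact, and (3) implies (1) by Theorem
\ref{thm-product}. It remains to deduce (3) from (2).

An open surface other than the plane has a nontrivial free fundamental group.
The square of a nontrivial element generates an infinite cyclic subgroup which
preserves orientation. The corresponding covering space is an annulus, which
has two ends.

Now let $M$ be the interior of a compact $3$-manifold $W$, and assume (2). Then
$\partial W$ is connected. Let $W'$ be the covering of $W$ corresponding to the
image of $\pi_1(\partial W)$. It has a compact boundary component which maps
homeomorphically to $\partial W$, and this component gives an end of the
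interior of $W'$. If $W'\neq W$, then $W'$ is noncompact or has a second
boundary component, so its interior has a second end. Hence
$\pi_1(\partial W)\to\pi_1(W)$ is onto. Equivalently, the universal cover
$\widetilde W$ has connected boundary.

Using the loop theorem, cut $W$ along finitely many discs into connected pieces
$W_i$ whose boundary components are $\pi_1$-injective. Then $\widetilde W$
consists of copies of the universal covers $\widetilde W_i$, joined by
$1$-handles in the pattern of a tree. Such handles cannot connect two
different boundary components of the same piece. So each
$\partial\widetilde W_i$ is connected. Therefore $\partial W_i$ is connected
and $\pi_1(\partial W_i)\to\pi_1(W_i)$ is an isomorphism.

By Poincar\'e--Lefschetz duality, the kernel of
$H_1(\partial W_i;\mathbb Z_2)\to H_1(W_i;\mathbb Z_2)$ has half the dimension
of $H_1(\partial W_i;\mathbb Z_2)$. This kernel is zero, so $\partial W_i$ is a
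sphere and $W_i$ is simply connected. By the Poincar\'e conjecture, $W_i$ is a
ball. Thus $W$ is a handlebody.
\end{proof}

\subsection{Two consequences}

The first consequence makes precise why min-max methods fail for our metrics.

\begin{corollary}\label{cor-minmax}
Let $(M,g)$ be a complete open manifold of infinite index. For each compact set
$A\subset M$ and each integer $m$, there is a compact set $A'$ such that every
geodesic segment which meets $A$ and has both end points outside $A'$ has index
greater than $m$.
\end{corollary}

\begin{proof}
Otherwise there are segments $\gamma_j:[-a_j,b_j]\to M$ of index at most $m$,
with $\gamma_j(0)\in A$ and $a_j,b_j\to\infty$. A subsequence converges to a
complete geodesic, which has index at most $m$ by (c). This is a
contradiction.
\end{proof}

The second shows that examples with positive Ricci curvature need not be
contractible.

\begin{corollary}
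If $N$ is a closed manifold with positive Ricci curvature and $n\geq4$, then
$N\times\R^n$ admits a complete metric of infinite index with positive Ricci
curvature.
\end{corollary}

\begin{proof}
Take the product with the metric of Theorem \ref{thm-ricci}. The index of a
geodesic in a Riemannian product is at least that of each of its nonconstant
projections. Complete geodesics of $N$ have infinite index by the Bonnet--Myers
argument, and those of $\R^n$ by Theorem \ref{thm-ricci}.
\end{proof}

\subsection{Remarks}

Our metrics do have escaping geodesics, for instance the line
$\{x_*\}\times\R$ over a maximum point $x_*$ of $h$. So they are consistent with
Bangert's theorem, and they give no information about its analog in higher
dimensions.

The curvature operator of $g^0$ has only one eigenvalue which takes negative
values, and it is simple there. Our method needs this negative curvature, since
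a positive function $h$ which tends to zero along a ray cannot be concave along
it. We leave open whether every complete open manifold of nonnegative sectional
curvature contains a complete geodesic of finite index.

\end{document}
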